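# Factorization, Coherent States and the Large-Order Behaviour of Quantum Trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean position in Molski's supersymmetric coherent states has been expanded as a power series in time, whose convergence was left open. We find the exact large-order behaviour of this series for every odd polynomial superpotential of degree $d\ge3$ and every coherent state other than the ground state. The coefficients grow like $l!^{(d-1)/(d+1)}A^l$, with an explicit constant $A$ independent of the state, so the radius of convergence is zero. We prove a sharp remainder bound. We also combine the same integrals into approximations that converge at every real time. The main tool is an exact contour identity, which yields Landau's formula for matrix elements with its prefactor.

**Résumé.** Pour tout superpotentiel polynomial impair de degré $d\ge3$, nous déterminons le comportement aux grands ordres de la série temporelle donnant la position moyenne dans les états cohérents de Molski. Hors de l'état fondamental, son rayon de convergence est nul. Nous obtenons une borne optimale du reste et des approximations convergeant pour tout temps réel.

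## 1. Introduction

This work concerns the "quantum" trajectory, that is, the mean position, in the coherent states which Molski [2] attached to a factorized Hamiltonian. Lubo, Kikunga Kasenda and Likwolo Katamba [1] wrote it as a series $\sum\Omega_lt^l$ and gave recursions for the coefficients. For a cubic superpotential they compared the first terms with the classical trajectory. They left convergence as a difficult open point.

On the mathematical side, Schrödinger evolution is known to be non-analytic in time for various initial states [3, 4]. Closest to our problem, Duncan and Niedermaier [5] studied the Borel summable short-time series of the Langevin equation with cubic drift, an imaginary-time relative of the case $d=3$. A real-time mean value contains the frequencies $E_n-E_m$ with both signs. Its series could therefore converge through cancellations even when that of the wave function does not.

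In theoretical physics, matrix elements between distant levels are estimated by Landau's method [6], which was applied to anharmonic oscillators in [7, 8]. See [9, 10] for more recent uses. These estimates are heuristic. The rigorous results known to us are Bachas's upper bound for the quartic oscillator [11] and the theorem of Lev and Šťovíček [12] for a fixed difference of quantum numbers. Neither controls the cancellations that arise here.

We proceed in three steps. We first turn Landau's contour deformation into an exact identity. We then sum over the lower level by means of a diffusion started at infinity. Finally we sum over the upper level by Laplace's method. The basic result is an asymptotic formula for $\Omega_l$, valid for every non-stationary coherent state.

Section 2 recalls the formalism. Section 3 states and proves the results, and Section 4 applies them to the model of [1]. Appendix A contains the estimates on solutions, and Appendix B evaluates the contour integrals.

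## 2. A Short Reminder of SUSYQM and of the WKB Method

We set $\hbar=m=\omega=1$ and write $W$ for the function $-x(q)$ of [1]. Throughout, $W$ is a real odd polynomial of degree $d\ge3$ with leading coefficient $w>0$. Put

$$S=\int_0^qW,\qquad \hat A=\frac{\partial_q+W}{\sqrt2},\qquad K=2\hat A^\dagger\hat A=-\partial_q^2+V,\qquad V=W^2-W'.$$

The eigenstate of $\hat A$ with eigenvalue $\alpha$ is $\psi_a=e^{aq-S}$, where $a=\sqrt2\alpha$. The mean position is

$$q_{\rm moy}(t)=\|\psi_a\|^{-2}\langle e^{-itK/2}\psi_a,\ q\,e^{-itK/2}\psi_a\rangle .$$

This function is smooth. Its Taylor coefficients are those of [1], with the state normalized:

$$\Omega_l=\sum_{m+n=l}\frac{i^m(-i)^n}{m!\,n!}C_{m,n},\qquad C_{m,n}=\frac{\langle (K/2)^m\psi_a,\ q\,(K/2)^n\psi_a\rangle}{\|\psi_a\|^2}.$$

In the variables $w^{1/(d+1)}q$ and $w^{2/(d+1)}t$ the superpotential is monic. Changing $a$ into $-a$ changes the sign of $q_{\rm moy}$. We therefore assume $w=1$ and $\operatorname{Re}a\ge0$. We use the constants

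$$\sigma=\frac{d+1}{2d},\quad \delta=\frac{d-1}{d+1},\quad \rho=\frac1{d-1},\quad \gamma=(2d-2)^{-\rho},\quad T=\int_1^\infty\frac{ds}{\sqrt{s^{2d}-1}},\quad \kappa=\frac T{2\sigma}.$$

The substitution $s^d=1/\sin\varphi$ and the inequality $\sin\varphi\ge2\varphi/\pi$ give

$$T=\frac1d\int_0^{\pi/2}(\sin\varphi)^{-1/d}d\varphi\le\frac{\pi}{2(d-1)}.\tag{1}$$

Let $Y_\mu$ be the entire solution of $KY=\mu Y$ such that $e^SY_\mu\to1$ at $+\infty$. Thus $Y_0=e^{-S}$. Let $0=\lambda_0<\lambda_1<\cdots$ be the eigenvalues of $K$, and put $\Delta_n=\lambda_{n+1}-\lambda_n$. The normalized eigenfunctions are $\phi_n=N_nY_{\lambda_n}$ with $N_n>0$, and $\phi_n$ has parity $(-1)^n$.

For large $\lambda$, let $q_\lambda$ be the positive root of $V=\lambda$, and define

$$F(\lambda)=\lim_{q\to\infty}\Big[S(q)-\tfrac14\log V(q)-\int_{q_\lambda}^q\sqrt{V-\lambda}\Big].$$

Then

$$2\lambda F'(\lambda)=\lambda\int_{q_\lambda}^\infty\frac{dq}{\sqrt{V-\lambda}}\sim T\lambda^\sigma,\qquad F(\lambda)\sim\kappa\lambda^\sigma.\tag{2}$$

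The substitution $q=q_\lambda s$ shows that $\lambda^{1-\sigma}F'$ is analytic in $\lambda^{-1/d}$ near zero, so these asymptotics may be differentiated.

The standard connection formula at a simple turning point [13, Chs. 11, 13] gives, in the allowed region,

$$Y_\lambda=2e^{-F(\lambda)}(\lambda-V)^{-1/4}\Big[\cos\Big(\int_q^{q_\lambda}\sqrt{\lambda-V}-\frac\pi4\Big)+o(1)\Big].$$

It also gives the Bohr–Sommerfeld rule with error $o(1)$. We use the following standard consequences:

$$\begin{gathered}\lambda_n^\sigma\asymp n,\qquad \Delta_{n+1}\sim\Delta_n\asymp\lambda_n^{1-\sigma},\\ N_n^2\sim\frac{\Delta_n}{4\pi}e^{2F(\lambda_n)},\qquad \phi_n(0)^2+\frac{\phi_n'(0)^2}{\lambda_n}\sim\frac{\Delta_n}{\pi\sqrt{\lambda_n}}.\end{gathered}\tag{3}$$

Complex powers are principal. Constants $C,c>0$ may depend on $W$ and $a$.

## 3. Our Approach

### 3.1 The results

For large $l$, let $\lambda_*$ be the root of $2\lambda F'(\lambda)=l$. By (2), $\lambda_*\sim(l/T)^{1/\sigma}$. Put $\zeta_*=\bar a^{(d-1)/d}(\lambda_*/2)^{1/d}$ and

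$$z_l=\frac{4\pi\gamma}{\Gamma(\rho)}\sqrt{\frac{\zeta_*}{d\sigma l}}\;\lambda_*^{\,l+\rho-1}\exp\Big[-2F(\lambda_*)+\frac{d\,\zeta_*}{d-1}+\frac{\zeta_*^2}{2\sigma(d-1)^2l}+a\gamma\Big(\frac{\lambda_*}l\Big)^\rho\Big].$$

**Theorem 1.** *Let $a\ne0$. Put $\varepsilon_l=1$ if $\operatorname{Re}a>0$, and $\varepsilon_l=1-(-1)^l$ if $\operatorname{Re}a=0$. As $l\to\infty$,*

$$\Omega_l=\frac{2}{2^l\,l!\,\|\psi_a\|^2}\Big[\varepsilon_l\operatorname{Re}(i^lz_l)+o(|z_l|)\Big].\tag{4}$$

*Consequently*

$$\limsup_{l\to\infty}\Big(\frac{|\Omega_l|}{l!^{\,\delta}}\Big)^{1/l}=A:=\tfrac12\,T^{-2d/(d+1)},\tag{5}$$

*and the series diverges for every $t\neq0$. Moreover, there is a sequence $A_M\to A$ such that, for all real $t$ and all $M\ge1$,*

$$\Big|q_{\rm moy}(t)-\sum_{l<M}\Omega_lt^l\Big|\le M!^{\,\delta}(A_M|t|)^M.\tag{6}$$

Letting $t\to0$ in (6) and using (5) shows that neither $\delta$ nor $A$ can be lowered. For general $w$, the constant $A$ is multiplied by $w^{2/(d+1)}$.

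The integrals $C_{m,n}$ nevertheless determine the trajectory at all times. For $t\ne0$ and $M\ge1$, define

$$r=\tfrac T4M^{1/(d+1)},\qquad \chi(s)=\frac1{\sqrt{2\pi}}\int_{-r}^re^{-(s-s')^2/2}ds',$$

$$p_j=\frac{(-2)^j}{(2j)!\,\sqrt{2\pi it}}\int_{-2r}^{2r}s^{2j}e^{is^2/2t}\chi(s)\,ds.$$

**Theorem 2.** *Uniformly for $t$ in a compact subset of $\mathbb R\setminus\{0\}$, and for some $c>0$,*

$$q_{\rm moy}(t)=\sum_{m,n\le M}\overline{p_m}\,p_n\,C_{m,n}+O\big(e^{-cM^{1/d}}\big).$$

### 3.2 An exact form of Landau's method

Put $c_n(b)=\int\psi_b\phi_n$ and $q_{nm}=\int q\phi_n\phi_m$. Lemma A.3 fixes an angle $\theta$ slightly below $\pi/d$. For large $\lambda$, put $h=\lambda^{1/2d}\sin\theta$. For $f=q$ or $f=e^{bq}$, define

$$J_f(\lambda,\mu)=\frac1{2\pi i}\int_{-ih}^{ih}\frac{dq}{Y_\lambda(q)^2}\int_q^{+\infty}f\,Y_\mu Y_\lambda\,dq'.\tag{7}$$

The outer path is arbitrary, provided it avoids the zeros of $Y_\lambda$. Indeed, at such a zero both $Y_\lambda''$ and the derivative of the inner integral vanish, so the residue is zero. For the same reason $Y_\lambda^{-2}$ has no residues. The endpoints are not zeros, by Lemma A.2.

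**Proposition 3.** *Put $\check f(q)=f(-q)$. For large $n$ and all $m$,*

$$\int_{\mathbb R}f\phi_m\phi_n=D_n\frac{N_m}{N_n}\Big[J_f(\lambda_n,\lambda_m)+(-1)^{n+m}J_{\check f}(\lambda_n,\lambda_m)\Big],$$

*where $D_n=2\pi i\big/\int_{-ih}^{ih}\phi_n^{-2}dq$ satisfies $D_n\sim\Delta_n$.*

*Proof.* By parity, for every complex $q$,

$$\int_{\mathbb R}f\phi_m\phi_n=\int_q^{+\infty}f\phi_m\phi_n+(-1)^{n+m}\int_{-q}^{+\infty}\check f\phi_m\phi_n .$$

Divide by $\phi_n(q)^2$ and integrate from $-ih$ to $ih$. This gives the identity.

Let $u_0,u_1$ be the solutions with Cauchy data $(1,0)$ and $(0,\sqrt{\lambda_n})$ at the origin. On the imaginary segment $\lambda_n-V\ge\lambda_n/2$, so the WKB approximation gives $u_1/u_0\to\pm i$ at $\pm ih$. Since

$$(u_1/u_0)'=\sqrt{\lambda_n}\,u_0^{-2},\qquad (u_0/u_1)'=-\sqrt{\lambda_n}\,u_1^{-2},$$

the integrals of $u_0^{-2}$ and $u_1^{-2}$ are both asymptotic to $2i/\sqrt{\lambda_n}$. The function $\phi_n$ is a multiple of $u_0$ or $u_1$, with amplitude given by (3). Hence $D_n\sim\Delta_n$. ∎

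Write $J_b(\lambda)=J_{e^{bq}}(\lambda,0)$, so that $J_{\bar b}=\overline{J_b}$. The next proposition is proved in Appendix B.

**Proposition 4.** *The following hold as $\lambda\to\infty$.*

*(i) For each $\epsilon>0$ and some $\epsilon_0>0$, uniformly for $0\le\mu\le(1-\epsilon)\lambda$ and for complex $|\mu|\le\epsilon_0\lambda$,*

$$J_q(\lambda,\mu)\sim\frac{\gamma}{\Gamma(\rho)}(\lambda-\mu)^{\rho-1}.$$

*(ii) If $b\ne0$ and $\operatorname{Re}b\ge0$, then, with $\zeta=b^{(d-1)/d}(\lambda/2)^{1/d}$,*

$$J_b(\lambda)\sim\frac1\lambda\sqrt{\frac{\zeta}{2\pi d}}\;e^{d\zeta/(d-1)}.$$

*If $\operatorname{Re}b>0$, then also $J_{-b}=o(J_b)$.*

In particular, for $n-m$ odd and $\lambda_m\le(1-\epsilon)\lambda_n$, we obtain Landau's formula with its prefactor:

$$q_{nm}\sim\frac{2\gamma}{\Gamma(\rho)}\,\Delta_n\frac{N_m}{N_n}(\lambda_n-\lambda_m)^{\rho-1}.\tag{8}$$

Taking $m=0$ in Proposition 3 gives $c_n(b)=D_nN_n^{-1}[J_b(\lambda_n)+(-1)^nJ_{-b}(\lambda_n)]$. Therefore

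$$|N_nc_n(b)|\le Ce^{C\lambda_n^{1/d}},\qquad |c_n(b)|\le e^{-(\kappa+o(1))\lambda_n^\sigma}.\tag{9}$$

The eigenfunction expansion of $q_{\rm moy}$ can thus be differentiated term by term. For $l\ge1$,

$$\Omega_l=\frac{2\operatorname{Re}(i^lZ_l)}{2^l\,l!\,\|\psi_a\|^2},\qquad Z_l=\sum_{n>m}(\lambda_n-\lambda_m)^l\,c_n(\bar a)\,c_m(a)\,q_{nm}.\tag{10}$$

### 3.3 The sum over the lower level

The sum over $m$ in (10) can involve cancellations that are too strong for term-by-term asymptotics. We reduce it to the function

$$\Theta_b(\tau)=\sum_mN_mc_m(b)e^{-\tau\lambda_m}.$$

We have $C\lambda^{1/d}\le\tau\lambda/2+C'\tau^{-\rho}$. Hence (9) gives, for small $\tau>0$,

$$\sum_m|N_mc_m(b)|e^{-\tau\lambda_m}\le e^{C\tau^{-\rho}}.\tag{11}$$

**Lemma 5.** *For $b=\pm a$, we have $\Theta_b(\tau)\sim\exp(b\gamma\tau^{-\rho})$ as $\tau\downarrow0$.*

*Proof.* Lemmas A.1 and A.2 give $\sup_{q\ge0}e^S|Y_{\lambda_m}|\le Ce^{C\lambda_m^\sigma}$. Since $\sigma<1$, dominated convergence yields

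$$\Theta_b(\tau)=\lim_{q\to\infty}e^{S(q)}(e^{-\tau K}\psi_b)(q).$$

The semigroup $e^Se^{-\tau K}e^{-S}$ has generator $\partial_q^2-2W\partial_q$. The expression under the limit is therefore $\mathbb E\,e^{bX_\tau}$, where

$$dX_s=-2W(X_s)\,ds+\sqrt2\,dB_s,\qquad X_0=q,$$

and $B$ is a Brownian motion.

Let $x_s$ solve the same equation without noise. We have $W'\ge-C$. Gronwall's inequality, applied from the last zero of $X-x$, gives

$$|X_\tau-x_\tau|\le2\sqrt2\,e^{2C\tau}\sup_{s\le\tau}|B_s|.$$

So $\mathbb E\,e^{bX_\tau}=e^{bx_\tau}(1+O(\sqrt\tau))$, uniformly in $q$.

As $q\to\infty$, $x_\tau$ tends to the root $x$ of $\int_x^\infty dq'/2W=\tau$. Because $W$ is odd, this root is $\gamma\tau^{-\rho}+O(\tau^\rho)$. ∎

**Lemma 6.** *Fix $\epsilon\in(0,1)$ and $b=\pm a$. Let $l\to\infty$ with $\lambda_*/2\le\lambda\le2\lambda_*$, and put $Q=(\lambda/l)^\rho$. Then, uniformly in $\lambda$,*

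$$\sum_{\lambda_m\le(1-\epsilon)\lambda}N_mc_m(b)J_q(\lambda,\lambda_m)(\lambda-\lambda_m)^l\sim J_q(\lambda,0)\,\lambda^l\,e^{b\gamma Q}.$$

*Proof.* Put $\tau=l/\lambda$. Then $Q=\tau^{-\rho}\asymp l^{1/(d+1)}$, so $Q=O(l^{1/4})$. Define

$$E(\mu)=\frac{J_q(\lambda,\mu)}{J_q(\lambda,0)}\Big(1-\frac\mu\lambda\Big)^le^{\tau\mu},$$

and set $E(\mu)=0$ for real $\mu>(1-\epsilon)\lambda$. We must show that

$$\sum_m N_mc_m(b)e^{-\tau\lambda_m}E(\lambda_m)\sim e^{b\gamma Q}.$$

By Proposition 4(i), $E$ is bounded on $[0,\infty)$. It is also analytic and bounded on the disc $|\tau\mu|\le\sqrt l$. On this disc $E=\sum E_j(\tau\mu)^j$, with $E_0=1$ and $|E_j|\le Cl^{-j/2}$.

Truncate this series at $k=\lfloor l^{1/3}\rfloor$, and put $s=\tau\mu/\sqrt l$. For $0\le s\le1/2$, the error is $O(2^{-k})$. For $s>1/2$, it is at most $C(2s)^k\le C2^{-k}e^{4ks}$. For large $l$ it is therefore at most $C2^{-k}e^{\tau\mu/2}$ on the whole half-line. By (11), our sum equals

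$$\sum_{j\le k}E_j(-\tau)^j\Theta_b^{(j)}(\tau)+O(2^{-k}e^{CQ}).\tag{12}$$

The last term is $o(|e^{b\gamma Q}|)$, because $Q=o(k)$.

To bound the derivatives, consider

$$z\mapsto\Theta_b(\tau(1+z))\exp(-b\gamma Q(1+z)^{-\rho}),\qquad |z|\le\tfrac12 .$$

This function is bounded by $e^{CQ}$ on the disc, by (11). It is bounded by $2$ on the real diameter, by Lemma 5. In each half-disc, the harmonic measure of the arc is $O(|\operatorname{Im}z|)$ for $|z|\le1/4$. The two-constants theorem then gives

$$|\Theta_b(\tau(1+z))|\le2|e^{b\gamma Q}|\,e^{CQ|z|},\qquad|z|\le\tfrac14.$$

Cauchy's inequality with radius $j/(4Q+4j)$ yields

$$|\tau^j\Theta_b^{(j)}(\tau)|\le(C(Q+j))^j|e^{b\gamma Q}|,\qquad j\ge1.$$

The terms $1\le j\le k$ in (12) thus add up to $O(l^{-1/6})|e^{b\gamma Q}|$. Lemma 5 evaluates the term $j=0$. ∎

### 3.4 The sum over the upper level: proof of Theorem 1

*Localization.* From (2) and the definition of $z_l$,

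$$|z_l|^{1/l}\sim(l/eT)^{1/\sigma}.\tag{13}$$

Consider first the pairs in (10) with $\lambda_m>(1-\epsilon)\lambda_n$. By (9) and $|q_{nm}|\le C(1+\lambda_n)$, the moduli of these terms add up to at most $(C\epsilon)^ll^{l/\sigma}$, with $C$ independent of $\epsilon$. We fix $\epsilon$ so small that this is $O(2^{-l}|z_l|)$.

For a given $n$, by (3), (8) and (9), the moduli of the remaining terms add up to at most

$$\lambda_n^l\exp[-(2\kappa+o(1))\lambda_n^\sigma].$$

The function $\lambda^le^{-2\kappa\lambda^\sigma}$ attains its maximum $(l/eT)^{l/\sigma}$ at $\lambda=(l/T)^{1/\sigma}\sim\lambda_*$. This has two consequences. First, the moduli of all the terms of $Z_l$ add up to at most

$$\big[(1+o(1))(l/eT)^{1/\sigma}\big]^l.\tag{14}$$

Second, the levels outside the window $\lambda_*/2\le\lambda_n\le2\lambda_*$ contribute $O(e^{-cl}|z_l|)$.

*The main terms.* Inside the window we use Proposition 3, Lemma 6 and the relation $(-1)^mc_m(a)=c_m(-a)$. The contribution of level $n$ is

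$$\frac{D_n^2}{N_n^2}J_q(\lambda_n,0)\,\lambda_n^l\,\big[J_{\bar a}+(-1)^nJ_{-\bar a}\big]\big[e^{a\gamma Q}(1+o(1))-(-1)^ne^{-a\gamma Q}(1+o(1))\big].\tag{15}$$

By (3), $D_n^2/N_n^2\sim4\pi\Delta_ne^{-2F(\lambda_n)}$. The product of the first terms in the two brackets therefore contributes $\Delta_nH_l(\lambda_n)(1+o(1))$, where

$$H_l(\lambda)=\frac{4\pi\gamma}{\Gamma(\rho)}\sqrt{\frac\zeta{2\pi d}}\;\lambda^{l+\rho-2}\exp\Big[-2F(\lambda)+\frac{d\,\zeta}{d-1}+a\gamma\Big(\frac\lambda l\Big)^\rho\Big]$$

and $\zeta=\bar a^{(d-1)/d}(\lambda/2)^{1/d}$.

Put $\lambda=\lambda_*e^{u/\sqrt l}$ and $\xi_l=\zeta_*/((d-1)\sqrt l)$. The sequence $\xi_l$ is bounded, because $|\zeta_*|\asymp l^{2/(d+1)}$. For bounded $u$, (2) gives

$$H_l(\lambda)/H_l(\lambda_*)=\exp\big(-\tfrac12\sigma u^2+\xi_lu+o(1)\big).$$

As a function of $u$, the quantity $l\log\lambda-2F$ has second derivative at most $-c$ on the window. The other terms of $\log H_l$ are uniformly Lipschitz in $u$. So the ratio above is $O(e^{-cu^2})$ on the whole window.

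The levels have mesh $O(l^{-1/2})$ in $u$, and the sum over $n$ is a Riemann sum for a Gaussian integral:

$$\sum_n\Delta_nH_l(\lambda_n)\sim H_l(\lambda_*)\,\lambda_*\sqrt{\frac{2\pi}{\sigma l}}\;e^{\xi_l^2/2\sigma}=z_l,\qquad\sum_n\Delta_n|H_l(\lambda_n)|=O(|z_l|).$$

If $\operatorname{Re}a>0$, the second term of each bracket in (15) is negligible against the first. Thus $Z_l\sim z_l$.

If $\operatorname{Re}a=0$, then $J_{-\bar a}=\overline{J_{\bar a}}$ and $e^{-a\gamma Q}=\overline{e^{a\gamma Q}}$. The product of the second terms contributes $-\bar z_l+o(|z_l|)$. Each mixed product carries the sign $(-1)^n$. Its sums over even and over odd $n$ are Riemann sums for half of the same Gaussian integral, so they cancel up to $o(|z_l|)$. Thus $Z_l=z_l-\bar z_l+o(|z_l|)$.

In both cases, (10) gives (4).

*The growth rate.* If $a$ is real, then $z_l>0$, and $|\operatorname{Re}(i^lz_l)|=|z_l|$ for even $l$.

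If $a$ is not real, a continuous determination of $\arg z_l$ is asymptotic to a nonzero multiple of $l^{2/(d+1)}$, and its increments tend to zero. Hence $|\operatorname{Re}(i^lz_l)|\ge|z_l|/2$ for infinitely many odd $l$.

In both cases, (4), (13) and Stirling's formula give (5).

*The remainder.* Apply

$$\Big|e^{is}-\sum_{l<M}\frac{(is)^l}{l!}\Big|\le\frac{|s|^M}{M!},\qquad s=\tfrac12t(\lambda_n-\lambda_m),$$

to each term of the eigenfunction expansion. The bound (14) then gives (6). ∎

### 3.5 A convergent replacement: proof of Theorem 2

We combine two classical ideas. The power series of $\cos(s\sqrt K)$ converges on semi-analytic vectors [14], and other evolutions can be obtained by superposing waves [15].

Put $\|\varphi\|_1=\|(1+K)\varphi\|$, which controls both $\|\varphi\|$ and $\|q\varphi\|$. It suffices to approximate $e^{-itK/2}\psi_a$ by $\sum_{j\le M}p_j(K/2)^j\psi_a$ in this norm. Define

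$$U(k)=\frac1{\sqrt{2\pi it}}\int_{-2r}^{2r}e^{is^2/2t}\chi(s)\cos(ks)\,ds.$$

Extending the integral to $\mathbb R$ costs $O(e^{-r^2/2})$. A Gaussian integration then gives

$$U(k)=e^{-itk^2/2}\int_{-r}^r\frac{e^{-(s+kt)^2/(2+2it)}}{\sqrt{2\pi(1+it)}}\,ds+O(e^{-r^2/2}).$$

So $U$ is bounded, and $U(k)=e^{-itk^2/2}+O(e^{-cr^2})$ when $|kt|\le r/2$. For the levels with $|t|\sqrt{\lambda_n}>r/2$ we use (9). This gives

$$\|(U(\sqrt K)-e^{-itK/2})\psi_a\|_1\le Ce^{-cr^{2\sigma}}\le Ce^{-c'M^{1/d}}.$$

Expanding the cosine gives $U(\sqrt K)\psi_a=\sum_jp_j(K/2)^j\psi_a$. By (9),

$$\|K^j\psi_a\|_1^{1/j}\le(1+o(1))(2j/eT)^{1/\sigma}.$$

For $j>M$, the $j$-th term of the expansion therefore has norm at most

$$Cr\,\frac{(2r)^{2j}}{(2j)!}\|K^j\psi_a\|_1\le Cr\Big[\tfrac14(eT/2)^{2/(d+1)}+o(1)\Big]^j.$$

By (1), the bracket is less than $1/2$ for large $M$. The tail is thus $O(r2^{-M})$. ∎

## 4. The Toy Model

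The model of [1] is $x(q)=x_1q-\tfrac13x_1^2q^3$ with $x_1<0$. Here $d=3$, $w=x_1^2/3$ and $T=\tfrac16B(\tfrac12,\tfrac13)\approx0.701$, where $B$ is the Beta function. For every $\alpha\ne0$, Theorem 1 gives

$$\limsup_{l\to\infty}\Big(\frac{|\Omega_l|}{\sqrt{l!}}\Big)^{1/l}=\frac{|x_1|}{\sqrt{12T^3}}\approx0.49\,|x_1|.$$

As $t\to0$, the bound (6) is smallest near the order $M=12T^3/(x_1t)^2$. At this order the error is at most

$$\exp\Big[-\frac{6T^3+o(1)}{(x_1t)^2}\Big],\qquad 6T^3\approx2.07 .$$

The low-order computations of [1] are therefore valid as short-time asymptotics, once the state is normalized. Adding further terms does not lead to convergence at any $t\neq0$, whereas the approximations of Theorem 2 do converge.

Classical trajectories are analytic in time. So, for $\alpha\neq0$, the Taylor series of $q_{\rm moy}$ differs from that of every classical trajectory at infinitely many orders.

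## 5. Conclusions

Among odd polynomial superpotentials with normalizable coherent states, the series of [1] converges only in the two elementary cases: the harmonic oscillator and the ground state. In all other cases, formula (4) gives its large-order behaviour, (6) is a sharp remainder bound, and Theorem 2 recovers the trajectory from the same integrals.

Our estimates hold at fixed $\alpha$ and use the parity of $W$. We have not treated asymmetric polynomials, the joint limit of large $l$ and large $\alpha$, or the Morse and Pöschl–Teller potentials.

## Appendix A. Estimates on the Solutions

Put $L=\lambda^{1/2d}$ and $\Lambda=\lambda^\sigma$. Define

$$v(q)=\int_q^\infty\frac{dq'}{2W}=\frac{q^{1-d}}{2d-2}\big(1+O(q^{-2})\big),\qquad\eta(q)=\lambda|q|^{-2d}+|q|^{-d}.$$

**Lemma A.1.** *Let $R$ and $\lambda$ be large. Suppose that $|\mu|\le\lambda$, $|q|\ge RL$ and $|\arg q|\le\pi/d$. Then*

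$$Y_\mu=\exp\big[-S-\mu v\,(1+O(\eta))\big],\qquad Y_\mu'/Y_\mu=-W(1+O(\eta)).$$

*For $f=q$ or $f=e^{bq}$,*

$$\frac1{Y_\lambda^2}\int_q^{+\infty}fY_\mu Y_\lambda=\frac f{2W}\,(1+O(\eta))\exp\big[(\lambda-\mu)v\,(1+O(\eta))\big].\tag{16}$$

*The implied constants do not depend on $R$.*

*Proof.* Put $\xi=q^{d+1}$, so that $|\arg\xi|\le4\pi/3$. On the Riemann surface of the logarithm, consider the union of the half-planes

$$\operatorname{Re}(e^{-i\varphi}\xi)>\tfrac14(RL)^{d+1},\qquad|\varphi|\le11\pi/12.$$

This domain contains the region of the lemma. Each of its points is joined to infinity, inside the domain, by a ray $\xi'=\xi+se^{i\beta}$ with $|\beta|\le5\pi/12$. Along such a ray, $\operatorname{Re}S$ increases at a rate at least $c$, and $|\xi|/|\xi'|\le1+s$. Hence the operator

$$\mathcal Ig(q)=\int_q^\infty e^{2S(q)-2S(q')}g(q')\,dq'$$

maps analytic functions that are $O(|q|^{-j})$ to functions that are $O(|q|^{-j-d})$. An integration by parts gives $\mathcal I1=(2W)^{-1}(1+O(|q|^{-d-1}))$.

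The function $g_\mu=Y_\mu'/Y_\mu+W$ must solve the Riccati equation $g'=2Wg-g^2-\mu$. Its integral form is $g=\mathcal I(\mu+g^2)$. For $|\mu|\le2\lambda$ and large $R$, the right side is a contraction on a ball $|g|\le C\lambda|q|^{-d}$. The fixed point is analytic in $\mu$, vanishes at $\mu=0$, and satisfies

$$g_\mu=\mu/2W+O(\lambda\eta|q|^{-d}).$$

Cauchy's inequality gives $\partial_\mu g_\mu=(2W)^{-1}(1+O(\eta))$ for $|\mu|\le\lambda$. Now $Y_\mu=\exp(-S-\int_q^\infty g_\mu)$. This proves the first two formulas, and also

$$Y_\mu/Y_\lambda=\exp[(\lambda-\mu)v(1+O(\eta))].$$

Finally, $\Psi=fY_\mu Y_\lambda$ satisfies $\Psi'/\Psi=-2W(1+O(\eta))$. So $|\Psi|$ decays like $e^{-cs}$ along the rays, and $\Psi=-(\Psi/2W)'+O(\eta)\Psi$. Integration gives (16). ∎

For $z=x+iy$ with $x,y\ge0$, and for $|\nu|\le1$, define the continuous function

$$G_\nu(z)=-\frac{x^{d+1}}{d+1}+\int_x^\infty\big(\operatorname{Re}\sqrt{s^{2d}-\nu}-s^d\big)ds+\int_0^y\operatorname{Re}\sqrt{\nu-(x+is)^{2d}}\,ds.$$

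It is nondecreasing in $y$, and nonincreasing along the real axis. Let

$$\mathcal U=\{x\ge0,\ 0<y<\max(\sin\tfrac\pi d,\ x\tan\tfrac\pi d)\}.$$

In $\mathcal U$, the quantity $1-z^{2d}$ avoids $(-\infty,0]$, and $G_1=\operatorname{Im}\int_0^z\sqrt{1-s^{2d}}\,ds+\text{const}$.

**Lemma A.2.** *Uniformly for $|\nu|\le1$ and bounded $z$ in the first quadrant,*

$$|Y_{\nu\lambda}(Lz)|\le\exp[\Lambda(G_\nu(z)+o(1))].$$

*For $\nu=1$, equality holds locally uniformly in $\mathcal U$.*

*Proof.* The rescaled equation is $Y_{zz}=\Lambda^2(z^{2d}-\nu+o(1))Y$. Along a segment, the vector $(Y,Y_z/\Lambda)$ grows by at most the factor

$$\exp\Big[\Lambda\Big(\int\big|\operatorname{Re}\big(\sqrt{z^{2d}-\nu}\,dz\big)\big|+o(1)\Big)\Big].$$

To see this, cut the segment into finitely many short pieces. On each piece, apply Gronwall's inequality in a norm adapted to the frozen coefficient matrix, whose eigenvalues are $\pm\sqrt{z^{2d}-\nu}$. Compactness gives uniformity.

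Start from a large real point $z=R'$. By Lemma A.1, the logarithm of the norm there is

$$\Lambda\big[-R'^{\,d+1}/(d+1)+O(R'^{\,1-d})+o(1)\big].$$

Move left to $x$ and then up to $z$. Letting $R'\to\infty$ proves the upper bound.

For the equality, join $z\in\mathcal U$ to infinity as follows. Descend to a small height $\epsilon$. Move right with slope $-\epsilon$ until $x\ge1/2$. Then continue horizontally.

We have $\partial_yG_1>0$ in $\mathcal U$. Also, $\partial_xG_1=\operatorname{Im}\sqrt{1-z^{2d}}$ is negative for $0<\arg z<\pi/2d$, and is $O(\epsilon^{2d})$ on the rest of the slanted segment. So $G_1$ decreases strictly along the path, which avoids the turning points.

The Liouville–Green theorem [13, Ch. 6, §11] states that along such a progressive path the recessive solution equals its WKB approximation, here with relative error $O(\Lambda^{-1})$. Lemma A.1 fixes the normalization. ∎

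For $\theta\le\pi/d$, let $\Pi$ be the broken line $y=\max(\sin\theta,\ x\tan\theta)$, $x\ge0$. It lies in $\mathcal U$ when $\theta<\pi/d$.

**Lemma A.3.** *There is $\theta\in(\frac{\pi}{2d-2},\frac\pi d)$ such that $G_\nu<G_1$ on $\Pi$ for all $0\le\nu<1$.*

*Proof.* By scaling, $\partial_\nu G_\nu(z)=\tfrac12\nu^{\sigma-1}\Phi(\nu^{-1/2d}z)$ for almost every $\nu\in(0,1)$, where

$$\Phi(z)=\int_0^y\operatorname{Re}\,(1-(x+is)^{2d})^{-1/2}ds-\int_{\max(x,1)}^\infty(s^{2d}-1)^{-1/2}ds.$$

The function $\Phi$ is nondecreasing in $y$. Dilations by a factor at least $1$ move $\Pi$ onto or above itself. So it suffices to prove that $\Phi>0$ on $\Pi$. In $\mathcal U$ we have

$$\Phi=\operatorname{Im}\int_0^z(1-s^{2d})^{-1/2}ds-T.$$

The horizontal part of $\Pi$ lies in the closed unit disc, where this expression is continuous. On that part we may therefore check the case $\theta=\pi/d$ and then decrease $\theta$ slightly.

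* Let $d\ge5$. For $|u|<1$ we have $\operatorname{Re}(1-u)^{-1}\ge1/2$, hence $\operatorname{Re}(1-u)^{-1/2}\ge2^{-1/2}$. By (1),
$$\Phi\ge2^{-1/2}\sin\tfrac\pi d-\tfrac{\pi}{2(d-1)}\ge\tfrac1d\Big(\tfrac5{\sqrt2}\sin\tfrac\pi5-\tfrac{5\pi}8\Big)>0.$$
* Let $d=3$. On the segment $\operatorname{Im}z^6\ge0$, so $\partial_x\Phi\ge0$. At $x=0$,
$$\Phi\ge\int_0^{\sqrt3/2}(1-\tfrac12s^6)\,ds-\tfrac\pi4>0.83-\tfrac\pi4>0.$$

On the ray $z=se^{i\theta}$ we have $\partial_s\Phi=\operatorname{Im}[e^{i\theta}(1-z^{2d})^{-1/2}]$. As $s$ goes from $0$ to $\infty$, the argument of the bracket decreases from $\theta$ to $\pi/2-(d-1)\theta<0$. So $\Phi$ first increases and then decreases. It is positive at $s=1$ and tends to $0$ at infinity. It is therefore positive for all $s\ge1$. ∎

## Appendix B. The Contour Integrals

We prove Proposition 4. In (7), take the path that goes out along $L\overline\Pi$, crosses the sector $|\arg q|\le\theta$ in the region $|q|\ge RL$, and returns along $L\Pi$. Put $\nu=\mu/\lambda$.

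Since $\pi/2<(d-1)\theta<\pi$, we can fix $R$ so large that on the two rays, for $|q|\ge RL$,

$$\operatorname{Re}[(1-\nu)v(1+O(\eta))]\le-c|v|.\tag{17}$$

This holds for $\nu\in[0,1-\epsilon]$ and for small complex $\nu$.

**The part $|q|\le RL$.** Take the inner integral vertically down to the real axis and then to the right. Both $G_\nu$ and $G_1$ are nonincreasing on this path, and (16) bounds the portion beyond $RL$. Also $|f|\le e^{o(\Lambda)}$ on the bounded portion. By Lemma A.2, the integrand of (7) at $q=Lz$ is at most

$$\exp[\Lambda(G_\nu(z)-G_1(z)+o(1))].$$

By Lemma A.3 and compactness, this is $O(e^{-c\Lambda})$ for $\nu\in[0,1-\epsilon]$. By continuity, the same bound holds for complex $|\nu|\le\epsilon_0$. The lower half-plane follows by conjugation. This part of the contour is therefore negligible, and on the rest we use (16).

**Proof of (i).** Cross the sector on the arc $|q|=\lambda^\rho$, and rescale $q$ by $\lambda^\rho$. In the rescaled variable $\eta\to0$ pointwise, and (17) gives domination. Moreover $dq/2W=-dv$ and $q\sim\gamma v^{-\rho}$. Hankel's formula gives

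$$J_q\sim\frac\gamma{2\pi i}\int v^{-\rho}e^{(\lambda-\mu)v}dv=\frac\gamma{\Gamma(\rho)}(\lambda-\mu)^{\rho-1},$$

where the contour turns counterclockwise around the negative axis.

**Proof of (ii).** Put $\beta=\arg b\in[-\pi/2,\pi/2]$ and $q=(\lambda/2|b|)^{1/d}p$. For $|p|$ bounded above and away from zero, (16) shows that the integrand is

$$\frac{1+o(1)}{2W(q)}\exp\big[|\zeta|\,(e^{i\beta}p+\rho p^{1-d})\big].$$

The exponent has a saddle point at $p_*=e^{-i\beta/d}$, with value $d\zeta/(d-1)$.

Put $c_0=\cos((d-1)\beta/d)>0$. Cross the sector along the curve $\operatorname{Re}p^{1-d}=c_0$, $|\arg p|<\pi/(2d-2)$, which passes through $p_*$. On this curve, with $\varphi=\arg p$,

$$\operatorname{Re}(e^{i\beta}p)=c_0^{-\rho}\cos^\rho((d-1)\varphi)\,\cos(\beta+\varphi).$$

Where this function is positive, its logarithmic derivative is $-\tan((d-1)\varphi)-\tan(\beta+\varphi)$, which is strictly decreasing. So it has a unique, nondegenerate maximum at $p_*$, equal to $c_0$.

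At $|p|=c_0/2$, leave the curve along circular arcs to the two rays, and follow the rays inwards. On the arcs $\operatorname{Re}p^{1-d}\le c_0$, and on the rays (17) holds. These pieces contribute at most a power of $\lambda$ times $\exp[|\zeta|c_0(\tfrac12+\rho)]$. This is negligible against the saddle value $\exp[|\zeta|c_0(1+\rho)]$.

At the saddle $q_*=\zeta/b$ we have $1/2W\sim b/\lambda$, and the second $q$-derivative of the exponent is $d\,b/q_*$. Laplace's method gives

$$J_b\sim\frac b\lambda\sqrt{\frac{q_*}{2\pi d\,b}}\;e^{d\zeta/(d-1)}=\frac1\lambda\sqrt{\frac\zeta{2\pi d}}\;e^{d\zeta/(d-1)}.$$

Finally, let $\operatorname{Re}b>0$ and use the same contour for $J_{-b}$. The curve is symmetric under conjugation, so on it

$$\operatorname{Re}(-e^{i\beta}p)=\operatorname{Re}(e^{i\beta}\bar p)-2\cos\beta\,\operatorname{Re}p\le c_0-c.$$

The arcs and rays are bounded as before. Hence $J_{-b}=o(J_b)$. ∎
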